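\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\DD{\mathbb D}
\def\EE{\mathbb E}
\def\eps{\epsilon}
\def\disc{\operatorname{disc}}

\begin{document}
\title{Zeros and 2-exponents of partial Stirling numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_n(k)=\sum_{i\text{ odd}}\binom ni i^k$. Davis found the 2-exponent of $T_n(k)$ for small $n$ and for $n$ just above a power of 2. He conjectured a general form for it, which amounts to the simplicity of the 2-adic zeros of $T_n$. For every $n$, we show that on each parity class $T_n$ is an explicit power of 2, times a unit, times a monic polynomial of degree $[(n-1)/4]$, and that all but $O(\log n)$ roots of this polynomial are simple and lie in $\Z_2$. We prove the conjecture unconditionally for all but $X^{1/2}(\log X)^{O(1)}$ of the integers $n\le X$. We also deduce it for all $n$ from the 2-adic Schanuel conjecture, a proof of which has recently been announced.
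\end{abstract}
\maketitle

\section{Main results}\label{intro}

For a positive integer $n$ and an integer $k$, the partial Stirling number is
$$T_n(k)=\sum_{i\text{ odd}}\tbinom ni i^k.$$
We write $\nu$ for the exponent of 2, extended to $\C_2$. The numbers $\nu(T_n(k))$ enter the calculation of the $v_1$-periodic homotopy groups of $SU(n)$ (\cite{BD}, \cite{DS}). Clarke (\cite{Cl}) observed that $T_n$ extends to a function on $\Z_2$, analytic on each parity class, whose zeros govern these numbers. Davis determined $\nu(T_n(k))$ for $n\le36$ and for $n=2^e+1$ and $2^e+2$ in \cite{D1}. In \cite{D2} he added $n=2^e+3$ and $2^e+4$, and located the zeros for $n\le101$. The following is conjectured in \cite{D1}.

\begin{conj}[Davis]\label{conj}
For each $n$, the integers can be partitioned into finitely many congruence classes, on each of which $\nu(T_n(k))$ is either constant or equal to $\nu(k-z)+c$, with $z\in\Z_2$ and $c\in\Z$.
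\end{conj}

Miska (\cite{Mi}) proved this with $\ell\,\nu(k-z)+c$ in place of $\nu(k-z)+c$, where $\ell<n/2$ is the multiplicity of the zero $z$, and asked whether $\ell>1$ ever occurs. The conjecture for $n$ is equivalent to the simplicity of all zeros of $T_n$ in $\Z_2$.

Our first result is a formula valid for all $n$. Write $n=4D+a$ with $1\le a\le4$, and fix $\eps\in\{0,1\}$. Put
$$b=\lceil(a-\eps)/2\rceil,\qquad k_j=2(D+b+j)+\eps,$$
so that $k_0,\dots,k_{D-1}$ are the $D$ largest integers below $n$ of parity $\eps$. Put
$$\gamma=\nu(n!/D!)+\begin{cases}1+\nu(D+1)&\text{if }(a,\eps)=(3,0)\text{ or }(4,1)\\0&\text{otherwise.}\end{cases}$$
Let $(t)_l=t(t-1)\cdots(t-l+1)$, and let $\Z_2\langle t\rangle$ be the ring of power series over $\Z_2$ whose coefficients tend to 0.

\begin{thm}\label{factor}
For every $n$ and $\eps$ there are a unit $U$ of $\Z_2\langle t\rangle$ and a monic $W\in\Z_2[t]$ of degree $D$ such that
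$$T_n(k_0+2t)=2^\gamma\,U(t)\,W(t)\qquad(t\in\Z_2).$$
Moreover
$$W(t)=(t)_D\Bigl(1+\sum_{j=0}^{D-1}\frac{\rho_j}{t-j}\Bigr)\quad\text{with}\quad\nu(\rho_j)>\nu(D)+\nu((2j)!).$$
\end{thm}

Thus $\nu(T_n(k_0+2t))=\gamma+\sum\nu(t-z)$, summed over the $D$ roots $z$ of $W$. Setting $t=j$ gives
\begin{equation}\label{nurho}
\nu(\rho_j)=\nu(T_n(k_j))-\gamma-\nu(j!\,(D-1-j)!).
\end{equation}

\begin{cor}\label{explicit}
\begin{enumerate}
\item If $t\in\Z_2$ and $\nu(t-j)<\nu(\rho_j)$ for all $j<D$, then $\nu(T_n(k_0+2t))=\gamma+\nu((t)_D)$.
\item Suppose $0\le j<D$, $L$ is an integer with $0\le L\le\nu(\rho_j)$, and $\nu(j-i)<\min(L,\nu(\rho_i))$ for all $i\ne j$ with $0\le i<D$. Then there is $x_0\in\Z_2$ such that, for all integers $x$,
$$\nu(T_n(2^{L+1}x+k_j))=\nu(x-x_0)+\gamma+L+\nu(j!\,(D-1-j)!).$$
\end{enumerate}
\end{cor}

When $D=2^L$, part (2) applies to every $j$. This gives the valuation formulas of \cite[Theorem 1.1]{D1} and \cite[Theorem 2.1]{D2}. For example, $n=19$ and $\eps=0$ give $D=4$, $\gamma=14$ and $k_3=18$. So $\nu(T_{19}(8x+2))=\nu(x-x_0)+17$ for some $x_0$, a case settled by computer in \cite{D1}.

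Davis asked for the number of zeros of $T_n$, and observed in \cite{D2} that for $n\le101$ it is $2[(n-1)/4]=2D$, with a few exceptions where it is $2D-2$. Theorem \ref{factor} shows that $2D$ is the exact count in the two discs $\nu(x-\eps)\ge1$ of $\C_2$. The next result bounds the number of these zeros which are multiple or lie outside $\Z_2$. Logarithms of real numbers are to base 2, and $\log^*n$ is the number of times $\log$ must be applied to $n$ to obtain a number $\le1$.

\begin{thm}\label{count}
There are absolute constants $C,c>0$ with the following properties.
\begin{enumerate}
\item For every $n$, each zero of $T_n$ has multiplicity at most $\log^*n+C$.
\item For every $n$, the function $T_n$ has at most $2D$ zeros in $\Z_2$, and at least $2D-C\log n$ simple zeros in $\Z_2$.
\item For $K\ge2$, the set of $n$ for which $T_n$ has fewer than $2D-K$ zeros in $\Z_2$ has upper density at most $C\,2^{-cK/\log K}$.
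\end{enumerate}
\end{thm}

Our last two results concern the conjecture itself.

\begin{thm}\label{almost}
There is an absolute constant $C$ such that Conjecture \ref{conj} holds for all but $O(X^{1/2}(\log X)^C)$ of the integers $n\le X$.
\end{thm}

The remaining $n$ are handled by the 2-adic case of the $p$-adic Schanuel conjecture, in the following form.
\begin{itemize}
\item[(S)] If $x_1,\dots,x_r\in4\Z_2$ are linearly independent over $\Q$, then the field $\Q(x_1,\dots,x_r,\exp x_1,\dots,\exp x_r)$ has transcendence degree at least $r$.
\end{itemize}

\begin{thm}\label{all}
If {\rm(S)} holds, then Conjecture \ref{conj} holds for every $n$.
\end{thm}

A proof of the full $p$-adic Schanuel conjecture has recently been announced by OpenAI, as reported in \cite[\S3]{An}. Granting it, Theorem \ref{all} settles Conjecture \ref{conj} completely. We have not examined that proof, and so we keep (S) as a hypothesis. No other result of this paper uses it.

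Section \ref{pfsec} derives Theorems \ref{factor}, \ref{count} and \ref{almost} from three propositions, which are proved in Section \ref{propsec}. Theorem \ref{all} is proved in Section \ref{Ssec}.

\section{Proofs of main theorems}\label{pfsec}

The main idea is to treat $D$ as a 2-adic variable. We first fix notation and state the three propositions. The letter $C$ denotes positive constants which may change from line to line, and $x^+=\max(x,0)$.

For a closed disc $B=\{\nu(t-t_0)\ge R\}$ in $\C_2$, let
$$v_B\bigl(\textstyle\sum a_i(t-t_0)^i\bigr)=\min(\nu(a_i)+iR),$$
and extend $v_B$ to meromorphic functions. We use the following standard facts freely. As a function of $R$, $v_B(f)$ is continuous and piecewise linear, with left derivative equal to the number of zeros minus the number of poles of $f$ in $B$. This number is the same for $f$ and $g$ if $v_B(f-g)>v_B(g)$ (Rouch\'e's theorem). For $t\in B$, we have $\nu(f(t))\ge v_B(f)$ if $f$ has no pole in $B$, and $\nu(f(t))\le v_B(f)$ if $f$ has no zero in $B$.

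Given any sequence $\rho_0,\rho_1,\dots$, define
$$g_M(t)=1+\sum_{j<M}\frac{\rho_j}{t-j},\qquad W_M(t)=(t)_M\,g_M(t),\qquad u_j=g_j(j),$$
$$\Delta_M=\frac{\disc W_M}{\disc\,(t)_M},\qquad\Theta_M=\frac{\Delta_M}{(u_0u_1\cdots u_{M-1})^2}.$$
Fix $a$, $\eps$, and the parity $D_0\in\{0,1\}$ of $D$. There are sixteen such choices, and we treat each separately.

\begin{prop}\label{family}
There are a rational $\delta\in(0,1)$, a positive integer $C_0$, and power series $\rho_j(D)$ in $D-D_0$ over $\Q_2$, for $j\ge0$, which converge on the disc $\DD=\{\nu(D-D_0)\ge1-\delta\}$ and satisfy the following.
\begin{enumerate}
\item $v_{\DD}(\rho_j)\ge j/4-C_0$.
\item $\rho_j(D)=0$ for integers $D\equiv D_0\pmod2$ with $-(j+b)\le D\le j$.
\item For each integer $D\ge0$ with $D\equiv D_0\pmod 2$, there is a unit $U$ of $\Z_2\langle t\rangle$ such that $T_{4D+a}(k_0+2t)=2^\gamma U(t)W_D(t)$, where $W_D$ is formed from the $\rho_j(D)$.
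\end{enumerate}
\end{prop}

The second proposition compares the size, on different discs, of a function that has rapid meromorphic approximations. It is a quantitative 2-adic version of Gonchar's principle that such functions are quasianalytic (\cite{Go}). A subdisc of a closed disc $\EE$ has \emph{depth} $R$ if its radius is $2^{-R}$ times that of $\EE$.

\begin{prop}\label{harnack}
Let $\EE'\subset\EE$ have depth $\delta$, let $P\subset\EE'$ be nonempty, and consider only discs centered in $P$. Let $f_0=1,f_1,f_2,\dots$ be meromorphic on $\EE$, and let $E(R)=A(R+1)^4$ with $A\ge1$. Suppose that, for all $M\ge0$ and all discs $B$ of depth $R\ge\delta/2$,
$$v_B(f_{M+1}-f_M)\ge\frac M8-E(R),\qquad\#\{\text{poles of $f_M$ in $B$}\}\le\frac{CM+E(R)}{R+1}.$$
Put $\sigma(B)=\lim_Mv_B(f_M)\le\infty$. Then, with $C'$ depending only on $C$ and $\delta$:
\begin{enumerate}
\item $v_B(f_M)=\sigma(B)$ if either side is less than $M/8-E(R)$;
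\item $\sigma(B)\le C'(R+1)^{C'}(\sigma(B')^++A)$ if $B$ and $B'$ have depths in $[\delta,R]$;
\item $f_M$ has at most $C'(M+A+v_{\EE'}(f_M)^+)$ zeros in $\EE'$.
\end{enumerate}
\end{prop}

Call a sequence $(\rho_j)$ in a valued extension $(F,v)$ of $\Q_2$ \emph{admissible} if $v(\rho_j)\ge j/4-C_0$ for all $j$.

\begin{prop}\label{discprop}
There is $J_0$ such that the following hold for all admissible sequences and all $J\ge J_0$.
\begin{enumerate}
\item Suppose $v(u_j)\le j/32$ for $J\le j<M$, and let $B_l=\{v(t-l)\ge l/16\}$ in an algebraic closure of $F$. For $J\le l<M$, the set $B_l\setminus\bigcup_{l<i<M}B_i$ contains exactly one root of $W_M$, counted with multiplicity.
\item Suppose $v(u_j)\le j/32$ for $J\le j\le M$, and $u_j\neq0$ for $j<J$. Then
$$v(\Theta_{M+1}-\Theta_M)\ge M/8-CJ^2-2\sum_{j<J}v(u_j)^+.$$
\end{enumerate}
\end{prop}

We shall also use two elementary identities. Let $T^{\rm ev}_n(k)=\sum_{i\text{ even}}\binom nii^k$. Then
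\begin{equation}\label{basic}
T_n(k)=T_n^{\rm ev}(k)\quad(0\le k<n),\qquad T_n(k+1)=n(T_n(k)-T_{n-1}(k)),
\end{equation}
and $T_n^{\rm ev}$ satisfies the same recurrence. The first identity is the one by which Davis found the leading digits of the zeros in \cite[Theorem 1.1]{D1}.

\begin{proof}[Proof of Theorem \ref{factor}]
By Proposition \ref{family}, only the bound on $\nu(\rho_j)$ remains, since it implies $W\in\Z_2[t]$. As $j!(D-1-j)!$ divides $(D-1)!$, by (\ref{nurho}) it suffices to show
\begin{equation}\label{need}
\nu(T_n(k_j))\ge\gamma+\nu(D!)+j+1+\nu(j!).
\end{equation}
Let $m=[n/2]$. By \cite[Proposition 2.3]{D1}, $\nu(\sum_i\binom n{2i}i^k)\ge\nu(m!)$. Hence
$$\nu(T_n(k_j))\ge k_j+\nu(m!)=k_j-m+\nu(n!)\ge2j+1+\nu(n!).$$
This proves (\ref{need}) unless $(a,\eps)=(3,0)$ or $(4,1)$.

For these two cases, let $\phi_n(y)=\sum_i\binom n{2i}(1+y)^i$. The recurrence $\phi_n=2\phi_{n-1}+y\phi_{n-2}$ shows that $\phi_n$ lies in the ideal $(2,y)^m$. Since $T_n^{\rm ev}(k)=k!\,[\tau^k]\phi_n(e^{2\tau}-1)$ and $e^{2\tau}-1\in2\Z_2[[\tau]]$, we get $\nu(T_n^{\rm ev}(k))\ge m+\nu(k!)$. In both cases $k_j-\eps=2(D+j+2)$, so (\ref{basic}) gives
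$$\nu(T_n(k_j)/n^\eps)\ge2D+1+\nu((2D+2j+4)!)=3D+j+3+\nu((D+j+2)!).$$
Now $\gamma=\eps\nu(n)+3D+2+\nu(D+1)$, and $(D+1)!\,j!$ divides $(D+j+2)!$. This proves (\ref{need}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
Part (1) is immediate. For (2), put $t=j+2^Lx$. For $i\ne j$, $t-i$ is $j-i$ times a unit of $\Z_2\langle x\rangle$. So $h=\sum_{i\ne j}\rho_i/(t-i)$ lies in $2\Z_2\langle x\rangle$, and
$$W(t)=2^L\bigl(x(1+h)+2^{-L}\rho_j\bigr)\prod_{i\ne j}(t-i).$$
By Weierstrass preparation, the middle factor is a unit times $x-x_0$.
\end{proof}

The following lemma supplies the estimates in the variable $t$.

\begin{lem}\label{onevar}
There is $\kappa\ge1$ such that every admissible sequence in $\C_2$ satisfies the following, for all $M$.
\begin{enumerate}
\item $v_B(g_M)\le\kappa(R+1)^\kappa$ for $B=\{\nu(t-t_0)\ge R\}$, $t_0\in\Z_2$, $R\ge0$.
\item For fixed $\theta>0$ and all $s\ge1$, $\ \#\{j<M:\nu(u_j)\ge s\}=O(Ms^{-\theta}+s)$.
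\end{enumerate}
\end{lem}

\begin{proof}
On the disc in (1), $v_B(\rho_j/(t-j))\ge j/4-C_0-R$, and $g_M$ has at most $M2^{-R}+1$ poles. So Proposition \ref{harnack} applies to $f_m=g_{\min(m,M)}$ on $\EE=\{\nu(t)\ge-C_0-1-\delta\}$, with $A$ an absolute constant. On $\EE'=\{\nu(t)\ge-C_0-1\}$ we have $\sigma=0$. This gives (1).

For (2), we may assume that $s$ is large. Put $M_1=\lceil8(s+C_0)\rceil$. For $j\ge M_1$ we have $\nu(u_j-g_{M_1}(j))\ge s$, unless $\nu(j-i)>i/8$ for some $i$ with $M_1\le i<j$. This excludes at most $M\sum_{i\ge M_1}2^{-i/8}=O(M2^{-s})$ values of $j<M$. Let $R$ be the largest integer with $\kappa(R+1)^\kappa<s$. If $\nu(g_{M_1}(j))\ge s$, then by (1) the disc $\nu(t-j)\ge R$ contains one of the at most $M_1$ zeros of $g_{M_1}$. This happens for at most $M_1(M2^{-R}+1)$ values of $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}, parts (1) and (2)]
We may assume that $D$ is large. Let $z\in\Z_2$ be a root of $W=W_D$ of multiplicity $\mu$, and let $B=\{\nu(t-z)\ge R\}$. By Lemma \ref{onevar}(1), if $M'\ge M\ge C(R+1)^\kappa$, then $v_B(g_{M'}-g_M)>v_B(g_M)$. If also $2^R\ge M'$, then $B$ contains at most one integer in $[0,M')$. So by Rouch\'e's theorem, $W_{M'}$ has at most one more root in $B$ than $W_M$ has.

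Put $M_0=D$, $R_i=\lceil\log M_i\rceil$, and $M_{i+1}=\lceil C(R_i+1)^\kappa\rceil$, continuing as long as $M_i$ decreases. By induction, $W_{M_i}$ has at least $\mu-i$ roots with $\nu(t-z)\ge R_i$, so $\mu\le M_i+i$. After at most $\log^*n+C$ steps, $M_i$ is bounded. This proves (1).

For (2), the upper bound follows from Theorem \ref{factor}. Let $L=\lceil\log D\rceil$. The $D$ discs $B=\{\nu(t-j)\ge L\}$, $0\le j<D$, are disjoint. The function $g_j$ has no pole in the $j$th disc. So if
$$v_B(g_j)<j/4-C_0-L,$$
then Rouch\'e's theorem, applied to $g_D$ and $g_j$, shows that $W$ has a root in $B$. Now $v_B(g_j)\le\min(\nu(u_j),\kappa(L+1)^\kappa)$. Hence the displayed inequality can fail only if $j\le8L+4C_0$, or if $j\le CL^\kappa$ and $\nu(u_j)\ge L$. By Lemma \ref{onevar}(2) with $\theta=\kappa$, there are $O(L)$ such $j$.

Since $W$ has $D$ roots, all but $O(L)$ of the discs contain exactly one. Such a root is simple and is fixed by the Galois group of $\Q_2$, so it lies in $\Z_2$.
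\end{proof}

We now let $D$ vary, and write $g_M(D,t)$, $u_j(D)$, and so on. Discs in $\DD$ will be centered at integers $\equiv D_0\pmod2$ and have depth at least $\delta/2$. All these integers lie in the disc $\DD'=\{\nu(D-D_0)\ge1\}$, of depth $\delta$. Since $T_n(k)>0$ for integers $k$, and $\rho_j(D_0)=0$ for $j\ge1$, we have
\begin{equation}\label{base}
u_j(D_0)=1+\rho_0(D_0)/j\ne0\quad(j\ge1),\qquad\Theta_M(D_0)=1.
\end{equation}
The second equation holds because $\Delta_{M+1}=u_M^2\Delta_M$ whenever $\rho_M=0$.

\begin{lem}\label{baselem}
Let $\alpha,\beta\in\Q$. There is $D_1\in\{-1,0,1,3\}$, with $D_1\equiv D_0\pmod 2$ and $\rho_j(D_1)=0$ for all $j\ge3$, such that $t_1=\alpha D_1+\beta$ either lies in $\{0,1,2\}$ or satisfies $\nu(g_3(D_1,t_1))\le6$.
\end{lem}

\begin{proof}
If $D_0=0$, take $D_1=0$. If $D_0=1$ and $b\ge1$, take $D_1=-1$. In both cases all $\rho_j(D_1)$ vanish.

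There remains $D_0=1$ and $(a,\eps)=(1,1)$. For $D_1=\pm1$ we have $g_3=1+\rho_0(D_1)/t$, and $\nu(\rho_0(D_1))\ge1$ by Theorem \ref{factor} and continuity. So we are done unless $\pm\alpha+\beta$ both lie in $2\Z_2$. Then $3\alpha+\beta\in2\Z_2$, and we take $D_1=3$. By \cite[Table 1.3]{D1}, $\nu(T_{13}(k))\le15$ for $k\equiv3\pmod4$. Here $k_0=7$ and $\gamma=9$, so $\nu(W_3(t))\le6$ on $2\Z_2$.
\end{proof}

Let $\lambda_0=0$ and $\lambda_j=\max_{i<j}(\nu(j-i)-i/4)^+$. Then $\lambda_j\le\log(j+1)$, and at most $CM2^{-s}$ of the $j<M$ have $\lambda_j>s$. Clearly $v_{\DD}(u_j)\ge-C_0-\lambda_j$. On the other hand $v_{\DD'}(u_j)\le C$, by (\ref{base}) for $j\le2$ and by Lemma \ref{baselem} with $(\alpha,\beta)=(0,j)$ for $j\ge3$. Comparing these bounds, we find for every disc $B$ of depth $R$ that
\begin{equation}\label{ubounds}
\#\{\text{zeros of $u_j$ in $B$}\}\le C(1+\lambda_j),\qquad v_B(u_j)\le C(1+\lambda_j)(R+1).
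\end{equation}
Also, if $u_j$ has a zero in $B$ and $D^*$ is the center of $B$, then
\begin{equation}\label{uzero}
\nu(u_j(D^*))\ge R-C_0-\lambda_j.
\end{equation}

\begin{lem}\label{Thetalem}
The functions $\Theta_M$ on $\DD$ satisfy the hypotheses of Proposition \ref{harnack} with $A$ an absolute constant. Their limit satisfies $\sigma(B)\le C(R+1)^C$ for every disc $B$ of depth $R\ge\delta$.
\end{lem}

\begin{proof}
By (\ref{ubounds}), Proposition \ref{discprop}(2) applies to $v=v_B$ with $J=\lceil C(R+1)^2\rceil$. This gives the first hypothesis.

The poles of $\Theta_M$ are among the zeros of $\prod_{j<M}u_j^2$, of which there are $O(M)$ in $B$. This suffices for bounded $R$, so let $R$ be large. The $j$ with $\lambda_j\ge\sqrt R$ contribute $O(M/R)$ poles. If $\lambda_j<\sqrt R$ and $u_j$ has a zero in $B$, then $\nu(u_j(D^*))\ge R/2$ by (\ref{uzero}). By Lemma \ref{onevar}(2) there are $O(MR^{-2}+R)$ such $j$, and each contributes $O(\sqrt R)$ poles. This gives the second hypothesis.

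By Proposition \ref{harnack}(2), it remains to find one disc of depth at least $\delta$ on which $\sigma$ is finite. Suppose there is none. For a large integer $R$, let $B$ be the disc of depth $R$ about $D_0$, and let $M=R^5$. Then $v_B(\Theta_M)\ge M/8-E(R)>0$, while $\Theta_M(D_0)=1$. So $\Theta_M$ has a pole in $B$. By (\ref{uzero}) and (\ref{base}), there is $j_R$ with $1\le j_R<R^5$ and $\nu(j_R+\rho_0(D_0))\ge R/2$. Then $\nu(j_R-j_{R+1})\ge R/2$, so $j_R$ is eventually constant. Its eventual value $j$ has $u_j(D_0)=0$, contradicting (\ref{base}).
\end{proof}

Now let $X$ be large, and put $J=\lceil(\log X)^3\rceil$. Call a pair of integers $(D,j)$ \emph{resonant} if
$$D\equiv D_0\pmod2,\qquad J\le j<D\le X,\qquad\nu(u_j(D))>j/32.$$
For such a pair and $J\le M\le j$, the terms $\rho_i/(j-i)$ with $M\le i<j$ have valuation at least $M/4-C_0-\log X$. Hence
\begin{equation}\label{small}
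\nu(g_M(D,j))\ge M/32.
\end{equation}
We count resonant pairs by placing them on algebraic curves, following the strategy of Bombieri and Pila (\cite{BP}).

\begin{lem}\label{curves}
The resonant pairs lie on $(\log X)^{O(1)}$ plane curves over $\Q$, each of degree $O((\log X)^2)$.
\end{lem}

\begin{proof}
Let $R=\lceil\log J\rceil$. It suffices to find one curve for each of the $O(J^2)$ classes of pairs modulo $2^{R+2}$. Let $(D',j')$ be a resonant pair in the class. Put $G=(t-i)g_J$ if some $i\in[0,J)$ is congruent to $j'$ modulo $2^R$, and $G=g_J$ otherwise. Then $G$ is analytic for $\nu(D-D')\ge R$ and $\nu(t-j')\ge R$, and has valuation at least $-C_0-R$ there.

Write $D=D'+2^{R+1}\xi$ and $t=j'+2^{R+1}\zeta$. The coefficient in $G$ of a monomial of degree $d$ in $\xi,\zeta$ has valuation at least $d-C_0-R$. By Lemma \ref{onevar}(1), applied at $\xi=0$, the least valuation $V$ of a coefficient is $O(R^\kappa)$. So $\widetilde G=2^{-V}G$ reduces mod 2 to a nonzero polynomial of degree $r=O(R^\kappa)$. At the resonant pairs of our class, $\xi$ and $\zeta$ are even, and $\widetilde G\equiv0$ mod $2^K$ by (\ref{small}), where $K=[J/40]$.

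Fix a graded monomial order. By repeated division, every integer polynomial in $\xi,\zeta$ is congruent modulo $(2^K,\widetilde G)$ to an integer combination of monomials not divisible by the leading monomial of $\widetilde G$ mod 2. There are at most $r$ of these in each degree, and those of degree $\ge K$ vanish mod $2^K$ at our pairs. So integer polynomials induce at most $2^{rK^2}$ functions from our pairs to $\Z/2^K$.

Let $d=[K/(4\log X)]$. There are $2^{d^2[K/4]}>2^{rK^2}$ polynomials in $D,t$ of degree less than $d$ in each variable, with integer coefficients in $[0,2^{[K/4]})$. Two of them induce the same function. At our pairs their difference is divisible by $2^K$ and has absolute value at most $d^22^{K/4}X^{2d}<2^K$. So it vanishes there.
\end{proof}

\begin{lem}\label{lines}
A line $t=\alpha D+\beta$ contains $O(X^{1/2}(\log X)^C)$ resonant pairs.
\end{lem}

\begin{proof}
First let $\alpha=0$. By (\ref{ubounds}), if $(D,j)$ is resonant, then the disc of depth $\log X$ about $D$ contains a zero of $u_j$. So there are $O(\log X)$ such $D$.

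Now let $\alpha\ne0$, and suppose the line has at least $X^{1/2}$ resonant pairs. Write $\alpha=\alpha_1/\alpha_0$ in lowest terms, with $\alpha_0>0$. Then $\alpha_0,|\alpha_1|\le2X^{1/2}$, and $\alpha_0\beta$ is an integer of size $O(X^{3/2})$.

Let $f_M$ be the restriction of $g_M$ to the line. If $\nu(\alpha)\le-C_0-2$, call the line \emph{steep}, and use $t$ as coordinate on $\EE=\{\nu(t)\ge-C_0-1-\delta\}$, with integer centers. In this case $D$ stays in $\DD$. Otherwise use $D$ as coordinate on $\EE=\DD$. In both cases, a disc of depth $R$ corresponds to a disc $\nu(t-t_0)\ge R'$ with $R-C\le R'\le R+C\log X$. So Proposition \ref{harnack} applies with $A=C\log X$. We claim that
\begin{equation}\label{claim}
\sigma(B_0)\le CX^{1/2}(\log X)^2\ \text{ for some disc $B_0$ of depth in }[\delta,C\log X].
\end{equation}
If the line is steep, then $\sigma(\EE')=0$. Otherwise take $D_1$ and $t_1$ from Lemma \ref{baselem}, let $C_1$ be a large constant, and consider two cases.

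{\bf Case 1:} $t_1$ is not an integer in $[0,C_1\log X]$. Let $B_0$ be the disc about $D_1$ of depth $R=C_2\log X$, with $C_2$ large. For $j\ge3$ we have $\rho_j(D_1)=0$, so $v_{B_0}(\rho_j)\ge j/4-C_0+R$. If $j\ne t_1$, then
$$v_{B_0}(t-j)\le\nu(t_1-j)\le\log(CX^{3/2}(j+1)).$$
If $j=t_1$, then $v_{B_0}(t-j)\le R+\log X+1$ and $j>C_1\log X$. Either way $v_{B_0}(\rho_j/(t-j))>6$. For $j<3$, the term $\rho_j/(t-j)$ differs from its value at $D_1$ by a function of valuation at least $R-C\log X>6$. Hence $\sigma(B_0)=\nu(g_3(D_1,t_1))\le6$.

{\bf Case 2:} $t_1$ is an integer in $[0,C_1\log X]$. The line then contains an integer point $(D_2,j_2)$ with
$$D_2\equiv D_0\pmod 2,\qquad 0\le j_2<D_2\le CX^{1/2}\log X.$$
Indeed, if $t_1<D_1$ we take $(D_1,t_1)$. If $t_1\ge D_1$, the presence of a resonant pair forces $0<\alpha<1$, and we take $(D_1,t_1)+(2t_1+2)(\alpha_0,\alpha_1)$.

For $n=4D_2+a$, the positive integer $T_n(k_{j_2})$ is at most $(2n)^n$. So (\ref{nurho}) gives $\nu(\rho_{j_2}(D_2))\le CX^{1/2}(\log X)^2$. Let $M=[X]$, and let $B_0$ be a disc about $D_2$ of depth $O(\log X)$ with $R'>\log X$. Then $(t-j_2)f_M$ is analytic on $B_0$ and takes the value $\rho_{j_2}(D_2)$ at the center. So $v_{B_0}(f_M)\le\nu(\rho_{j_2}(D_2))$, and (\ref{claim}) follows from Proposition \ref{harnack}(1).

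By (\ref{claim}) and Proposition \ref{harnack}, there is $M\ge J$ with $M=O(X^{1/2}(\log X)^C)$ such that $v_B(f_M)=\sigma(B)<M/32$ for every disc $B$ of depth between $\delta$ and $R_1=\log X+C_0+3$. In particular $f_M$ has $O(M)$ zeros in $\EE'$. The discs of depth $R_1$ about the resonant pairs are disjoint. By (\ref{small}), each of them with $j\ge M$ contains a zero of $f_M$. At most $M$ pairs on the line have $j<M$, so there are $O(M)$ pairs in all.
\end{proof}

By \cite[Theorem 3]{CCDN}, a plane curve of degree $d$, irreducible over $\Q$, has $O(d^3X^{1/d}(\log X+d))$ integer points with coordinates of absolute value at most $X$. Apply this to the components of degree $d\ge2$ of the curves in Lemma \ref{curves}, and apply Lemma \ref{lines} to the nonvertical lines. A vertical line involves only one $D$. We conclude that
\begin{equation}\label{res}
\#\{D:\ (D,j)\text{ is resonant for some }j\}=O(X^{1/2}(\log X)^C).
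\end{equation}

\begin{proof}[Proof of Theorem \ref{almost}]
It suffices to bound the number of $D\le X$ for which $W_D$ has a multiple root. Let $M=\lceil(\log X)^{C_3}\rceil$ with $C_3$ large, and let $B(D)$ be the disc of depth $\log X$ about $D$. These discs are disjoint. By Lemma \ref{Thetalem} and Proposition \ref{harnack},
$$v_{B(D)}(\Theta_M)=\sigma(B(D))\le(\log X)^C,$$
with $C$ independent of $C_3$, and $\Theta_M$ has $O(M)$ zeros in $\DD'$. By (\ref{ubounds}), so does $\prod_{j<M}u_j$.

Discard the $O(M)$ values of $D$ for which $D\le M$ or $B(D)$ contains one of these zeros. Discard also those counted in (\ref{res}). For any remaining $D$, we have $\nu(\Theta_M(D))\le(\log X)^C$, and $\nu(u_j(D))\le C(\log X)^2$ for $j<J$. For $M\le m<D$, Proposition \ref{discprop}(2) applies to the numbers $\rho_j(D)$ and gives
$$\nu(\Theta_{m+1}(D)-\Theta_m(D))\ge M/8-C(\log X)^6>\nu(\Theta_M(D)).$$
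Hence $\Theta_D(D)\ne0$, and so $\disc W_D\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}, part (3)]
We may assume that $J_1=[K/2]$ is large. Suppose $\nu(u_j(D))\le j/32$ for $J_1\le j<D$. Then Proposition \ref{discprop}(1) provides at least $D-J_1$ simple roots of $W_D$. They are Galois invariant, so they lie in $\Z_2$.

It remains to count the $D\le X$ for which the condition fails at some $j$. Failures with $j\ge J$ account for $o(X)$ values, by (\ref{res}). If it fails at $j<J$, then by (\ref{ubounds}) $D$ lies in one of $O(\log j)$ discs of depth $cj/\log j$, for an absolute $c>0$. The number of such $D$ is
$$O\Bigl(\sum_{J_1\le j<J}(X2^{-cj/\log j}+1)\log j\Bigr).$$
After decreasing $c$, this gives the claim.
\end{proof}

\section{Proofs of results about $\rho_j$ and $g_M$}\label{propsec}

In this section we prove Propositions \ref{family}, \ref{harnack} and \ref{discprop}. The first rests on two expansions of $T_n$ whose coefficients are polynomials in $D$.

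Define $c_k(r)$ by $(\sinh\tau/\tau)^{2r}=\sum_kc_k(r)\tau^{2k}$. We have
$$(\sinh\tau/\tau)^2=\sum_k\frac{2^{2k+1}\tau^{2k}}{(2k+2)!}\in1+\tau^2\Z_2[[\tau^2]].$$
So for $k\ge1$, $c_k(r)$ is a $\Z_2$-linear combination of $\binom r1,\dots,\binom rk$, and in particular is divisible by $r$ as a polynomial. In the proof of Proposition \ref{family} we write $v=v_{\DD'}$. Counting the even factors and the multiples of 4 gives, for every integer $l$,
\begin{equation}\label{gauss}
\begin{gathered}
v(D+l)\le1,\qquad v((D+l)_h)\ge[h/2],\qquad v(c_k(D+l))\ge-k/2,\\
v\bigl(\tbinom{2D+l}h\bigr)\ge-\nu([h/4]!)\ge-h/4.
\end{gathered}
\end{equation}
A polynomial $f$ of degree $d$ satisfies $v_{\DD}(f)\ge v(f)-\delta d$.

Let $S=2\sinh\tau$ and $\psi=y/(1-y^2)$. Summing geometric series, with $i\ge0$, gives
\begin{align*}
\sum_{i\text{ odd}}y^i\cosh i\tau&=\cosh\tau\sum_{r\ge0}S^{2r}\psi^{2r+1},\\
\sum_{i\text{ even}}y^i\cosh i\tau&=\frac1{1-y^2}+\sum_{r\ge1}\frac{S^{2r}}{4r}\,y\frac{d}{dy}\psi^{2r}.
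\end{align*}
Put $y=z/(1-z)$. Then $\binom ni=[z^n]\,y^i/(1-z)$, $\psi=z(1-z)/(1-2z)$, and $y\frac d{dy}=z(1-z)\frac d{dz}$. Take coefficients of $\tau^x/x!$ for even $x$, and use (\ref{basic}) when $\eps=1$. We obtain
\begin{align}
T_n(x+\eps)&=n^\eps\sum_{r\ge0}4^r\,[z^n]\bigl(\psi^{2r+1}(1-z)^{\eps-1}\bigr)\sum_{k\ge0}c_k(r)\,(x)_{2r+2k},\label{odd}\\
T_n^{\rm ev}(2s)&=n\,(2s)!\sum_{r=1}^s\frac{4^{r-1}}r\,c_{s-r}(r)\,[z^n]\psi^{2r}\qquad(s\ge1).\label{even}
\end{align}
The right side of (\ref{odd}) converges for $\nu(x)\ge3/4$, so (\ref{odd}) holds for all $x\in2\Z_2$ by continuity.

Expanding powers of $1-z=z+(1-2z)$ gives, for $n,l\ge1$ and $\eta\in\{0,1\}$,
\begin{equation}\label{coef}
[z^n]\,\psi^l(1-z)^{\eta-1}=\sum_{h-h'=n+1-\eta-2l}2^h\binom{l-1+\eta}{h'}\binom{n-l-\eta}h.
\end{equation}
Here and below $h,h'\ge0$. For $l\le0$, the last binomial coefficient vanishes in every term.

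Let $p=a-1-\eps\in\{-1,\dots,3\}$. Put $\Lambda=2^p\binom{2D+p}p$ if $p\ge0$, and $\Lambda=2D+1$ if $p=-1$. Let $e=1$ if $p\ge2$, and $e=0$ otherwise. Then $\Lambda$ is $2^{p^+}(D+1)^e$ times a polynomial which is a unit on $\nu(D)\ge0$. Checking the eight cases shows that $\nu(n^\eps8^D\Lambda)=\gamma$.

Put $r=D+i$ and $x=2(D+b+t)$ in (\ref{odd}), and set $(w)_{-l}=1/(w+l)_l$. By (\ref{coef}), for integers $D\ge0$,
\begin{equation}\label{Hdef}
T_n(k_0+2t)=n^\eps4^D\Lambda\,(x)_{2D}\,H(D,t),
\end{equation}
where
\begin{align*}
H&=\sum_{i\in\Z}\ \sum_{h-h'=p-4i}\ \sum_{k\ge0}A_{h,h'}\,c_k(D+i)\,(2t+2b)_{2i+2k},\\
A_{h,h'}&=\frac{4^i2^h}\Lambda\binom{2D+2i+\eps}{h'}\binom{2D-2i+p}h.
\end{align*}

\begin{lem}\label{Hlem}
If $\delta$ is small enough, then $H$ converges on $\DD\times\{\nu(t)=-1/4\}$, as a Laurent series in $t$, and $H-1$ has positive valuation there.
\end{lem}

\begin{proof}
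Suppose $p\ge2$. Then the product of the two binomial coefficients is divisible by $D+1$. Indeed, $2D+2$ is one of the linear factors of the second if $i\le0$, as $h\ge p-4i$, and of the first if $i\ge1$, as $h'\ge4i-p$. So, for every $p$, the product $A_{h,h'}c_k(D+i)$ is a polynomial of degree at most $h+h'+k$ divided by a unit.

On the circle $\nu(t)=-1/4$, the factor $(2t+2b)_{2i+2k}$ has valuation $3(i+k)/4$. By (\ref{gauss}), the term indexed by $(h,h',k)$ has valuation at least $w+k/4$ over $\DD'$, where $w=v(A_{h,h'})+3i/4$. Let $\Phi(h)=5h-16\nu([h/4]!)$. Since $2i+h=(p+h+h')/2$, (\ref{gauss}) gives
\begin{equation}\label{wbound}
16w\ge\Phi(h)+\Phi(h')+6h'-C_p,
\end{equation}
where $C_p=16p^++16e-11p$ equals $11,0,5,26,31$ for $p=-1,0,1,2,3$.

The pair $(h,h')=(p^+,(-p)^+)$ has $i=0$ and $A_{h,h'}=1$. We claim that $w>0$ for all other pairs. Note that $\Phi(h)=5h$ for $h\le7$, and $\Phi(h)\ge h+16+4(h\bmod4)$ for $h\ge4$. It follows that the right side of (\ref{wbound}) is positive except in five cases. In these we compute directly, and again find $w>0$:
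$$\begin{array}{c|c|c}
(p,h,h')&i&A_{h,h'}\\ \hline
(2,3,1)&0&4D(2D+\eps)/3\\
(3,4,1)&0&2D^2\\
(2,0,2)&1&(2D+1+2\eps)/(2D+1)\\
(3,0,1)&1&3/((2D+1)(2D+3))\\
(3,1,2)&1&3(2D+1)/(2D+3)
\end{array}$$
So one term of $H$ equals 1, and each of the others has valuation at least
$$\max\bigl(\tfrac14,\ \tfrac1{16}(h+h'+k)-2\bigr)$$
over $\DD'$. Passing to $\DD$ costs at most $\delta(h+h'+k)$, which is harmless for small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{family}]
We first factor $H=H_+H_-$, where $H_+$ involves only nonnegative powers of $t$, $H_--1$ involves only negative powers, and both $H_\pm-1$ have positive valuation. To do this, write $H=1+H'+H''$, separating the nonnegative and negative powers. Then $H/((1+H')(1+H''))-1$ has at least twice the valuation of $H-1$, and we iterate. In particular, $H_+$ is a unit of valuation 0 on $\DD\times\{\nu(t)\ge-1/4\}$.

Let $D\ge0$ be an integer in $\DD$. We have $(x)_{2D}=2^D(D+b+t)_D\,\Pi(t)$, where
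$$\Pi(t)=(x-1)(x-3)\cdots(x-2D+1)$$
is a unit on $\nu(t)\ge-1/4$. Put $W=(D+b+t)_DH_-$. Then (\ref{Hdef}) becomes
\begin{equation}\label{TW}
T_n(k_0+2t)=n^\eps8^D\Lambda\,\Pi(t)H_+(D,t)\,W(t).
\end{equation}
By its definition, $W$ has top term $t^D$, and by (\ref{TW}) it has no negative powers of $t$. So it is a monic polynomial, and (\ref{TW}) has the form $2^\gamma UW$. By partial fractions, $W=W_D$ with
$$\rho_j=(-1)^{D-1-j}\,W(j)/(j!\,(D-1-j)!)\qquad(0\le j<D).$$
It remains to express these numbers analytically in $D$.

By (\ref{even}) and (\ref{coef}), for $D\ge1$ and $l\ge0$ we have
$$T^{\rm ev}_{4D+a}(2D+2l)=4^D(2D+2l)!\,Y_{a,l}(D),$$
where
$$Y_{a,l}=\sum_{i\le l}\ \sum_{h-h'=a-4i}4^{i-1}2^h\,\frac{4D+a}{D+i}\,c_{l-i}(D+i)\binom{2D+2i}{h'}\binom{2D-2i+a-1}h.$$
With $l=j+b$, we shall need $Y_{a,l}$, and also $Y_{a-1,l}$ if $\eps=1$. The subscripts that occur are $a\le1$ with $l\ge0$, $a\le3$ with $l\ge1$, and $a\le4$ with $l\ge2$.

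For these subscripts every summand is a polynomial. Indeed, $D+i$ divides $c_{l-i}(D+i)$ if $i<l$, and divides the first binomial coefficient if $h'\ge1$. The only other possibility is $i=l=h'=0$ and $h=a\le1$, where $D$ divides $4D+a$ or the second binomial coefficient.

If $p\ge2$, then only the subscripts $a\in\{3,4\}$ with $l\ge2$ occur, and each summand is moreover divisible by $D+1$. For $a=4$ this is due to the factor $4D+4$. For $a=3$, $2D+2$ is a factor of the second binomial coefficient if $i\le0$, and of the first if $i\ge1$. It was not used to cancel $D+i$, since $i=l$ implies $i\ge2$.

Now $2i+h=(a+h+h')/2$ and $-i\le h/4$. By (\ref{gauss}), a summand divided by $(D+1)^e$ is a polynomial of degree at most $2(h+h')+l+1$, with
$$v\ge(h+h')/8-l/2-4.$$
So if $\delta\le1/32$, the function $Y=(Y_{a,l}-\eps Y_{a-1,l})/\Lambda$ is analytic on $\DD$, and $v_{\DD}(Y)\ge-l/2-\delta l-C$.

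For $0\le j<D$ we have $k_j<n$, so (\ref{basic}) gives $T_n(k_j)=n^\eps4^D(2D+2l)!\,\Lambda Y$. Also $(2D+2l)!/\Pi(j)=2^{D+l}(D+l)!\,(2l-1)!!$. Comparing with (\ref{TW}), we obtain
$$\rho_j(D)=(-1)^{D_0-1-j}\,\frac{2^l\,(2l-1)!!}{j!}\,(D+l)_{l+j+1}\,\frac{Y(D)}{H_+(D,j)}.$$
We take this as the definition of $\rho_j$ on $\DD$. Then (3) holds. Part (2) is due to the factor $(D+l)_{l+j+1}=(D+l)\cdots(D-j)$. Finally, $2^l/j!$ is 2-integral, so (\ref{gauss}) gives
$$v_{\DD}(\rho_j)\ge j-j/2-3\delta j-C\ge j/4-C_0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{harnack}]
The existence of $\sigma$ and part (1) follow from the first hypothesis and the ultrametric inequality. So does the bound $v_B(f_M)\ge-E(R)$.

Fix a center, and let $B_R$ be the disc of depth $R$ about it. Put $s(R)=v_{B_R}(f_M)$ and $y(R)=\sigma(B_R)^++E(R)$. For $R\ge\delta$, let $\eta=\eta_0(R+1)$, and let $N$ be the number of poles of $f_M$ in $B_{R-\eta}$. By the second hypothesis we can choose $\eta_0>0$, depending only on $C$ and $\delta$, so that
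$$\eta\le R/2,\qquad\eta N\le M/16+E(R).$$
On $[R-\eta,\infty)$, the slope of $s$ is at least $-N$, and it exceeds any earlier slope there by at most $N$. Since $s(R-\eta)\ge-E(R)$, we get, for $R\le R'\le R+\eta$,
$$s(R')\le2s(R)^++M/16+2E(R),\qquad s(R)\le s(R')+M/16+E(R).$$

Suppose $y(R)<\infty$, and take $M=\lceil300\,y(R)\rceil$. Then $s(R)=\sigma(B_R)$ by (1). Since $E(R')\le16E(R)$, the first inequality gives $s(R')<M/8-E(R')$. By (1) again, $\sigma(B_{R'})=s(R')$, and hence $y(R')\le60\,y(R)$. In the same way, the second inequality with $M=\lceil300\,y(R')\rceil$ gives $y(R)\le60\,y(R')$.

Each such step can multiply $R+1$ by $1+\eta_0$. So any disc of depth in $[\delta,R]$ is joined to $\EE'$ by $O(\log(R+2))$ steps. This proves (2).

For (3), let $N$ be the number of poles in $B_{\delta/2}$, so that $N=O(M+A)$. The left slope of $s$ at $\delta$ is at most $(2/\delta)(s(\delta)+E(\delta/2))+N$. The number of zeros in $\EE'$ exceeds this slope by at most $N$.
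\end{proof}

\begin{proof}[Proof of Proposition \ref{discprop}]
We may assume that $F$ is algebraically closed. At first we assume only that $v(\rho_j)\ge j/8-C_0$. Every root of $W_M$ then has valuation at least $-C_0$. Choose $J_0$ so that $l/32>C_0+2\log l$ for all $l\ge J_0$.

Let $J\le l<M$. The disc $B_l$ contains no integer $i$ with $0\le i<l$. For such $i$,
$$v_{B_l}\Bigl(\frac{\rho_i}{t-i}-\frac{\rho_i}{l-i}\Bigr)\ge\frac l{16}-C_0-2\log l>\frac l{32}.$$
For $i\ge l$ we have $v_{B_l}(\rho_i/(t-i))\ge l/16-C_0>l/32$. Hence $v_{B_l}(g_M-u_l)>v(u_l)$. It follows that $v_{B_l}(g_M)=v(u_l)$, and that $W_M$ and $(t)_M$ have equally many roots in $B_l$.

For $i>l$, the disc $B_i$ is contained in $B_l$ if $i\in B_l$, and is disjoint from it otherwise. Downward induction on $l$ now proves (1). Call the root in (1) $z_l$, and label the remaining roots $z_0,\dots,z_{J-1}$. Then $z_i\notin B_l$ for $i<l$.

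We evaluate $v_{B_l}$ on $g_M=\prod_i(t-z_i)/(t-i)$. The factors with $i\ge l$ contribute 0, because $v(z_i-i)\ge l/16$. So
$$v(u_l)=\sum_{i<l}\bigl(v(z_l-z_i)-\nu(l-i)\bigr).$$
Twice the sum of the right side over all $l<M$ is $v(\Delta_M)$. For $l<J$, the right side is at least $-(C_0+1)l$. Therefore
\begin{equation}\label{Dbound}
v(\Delta_M)\ge2\sum_{J\le l<M}v(u_l)-(C_0+1)J^2.
\end{equation}
This holds also for $M\le J$, with an empty sum, and that case gives (2) for $M<J$.

Let $M\ge J$. As a polynomial in $\rho_M$, $\Delta_{M+1}$ has constant term $u_M^2\Delta_M$, while $u_0,\dots,u_M$ do not involve $\rho_M$. Apply (\ref{Dbound}) to $\Delta_{M+1}$, with $\rho_M$ replaced by an indeterminate of Gauss valuation $M/8-C_0$. This bounds each term of the polynomial. The actual $\rho_M$ has valuation larger by at least $M/8$, so
$$v(\Delta_{M+1}-u_M^2\Delta_M)\ge M/8+2\sum_{J\le l\le M}v(u_l)-(C_0+1)J^2.$$
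Dividing by $(u_0\cdots u_M)^2$ gives (2).
\end{proof}

\section{Relationship with Schanuel's conjecture}\label{Ssec}

Schanuel's conjecture has often been used to control common zeros of exponential polynomials; see \cite{DMT} for the complex case, and \cite{BLN} and \cite{BOPW} for the $p$-adic case. The following argument is a count of transcendence degrees of the same kind. The feature of $T_n$ that it uses is Bertrand's postulate.

\begin{proof}[Proof of Theorem \ref{all}]
There are no zeros for $n\le4$, so let $n\ge5$. Suppose that $\eps+2s$, with $s\in\Z_2$, is a multiple zero of $T_n$. Let $q_1,\dots,q_r$ be the odd primes up to $n$, with $q_r>n/2$. Let $L_m\in8\Z_2$ be the 2-adic logarithm of $q_m^2$, and let $y_m=\exp(sL_m)$. The $L_m$ are linearly independent over $\Q$, so by (S) they are algebraically independent.

For odd $i=\prod q_m^{e_m}\le n$, put $Z^{(i)}=\prod Z_m^{e_m}$ and $L(i)=\sum e_mL_m$. The vanishing of $T_n$ and of its derivative says that $y=(y_1,\dots,y_r)$ is a common zero of
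$$P=\sum_{i\text{ odd}}\tbinom nii^\eps Z^{(i)}\qquad\text{and}\qquad P_1=\sum_{i\text{ odd}}\tbinom nii^\eps L(i)Z^{(i)}.$$
The variable $Z_r$ occurs only in the term $i=q_r$.

If $s$ is rational, then the $y_m$ are algebraic. The equation $P_1(y)=0$ is then a linear relation among the $L_m$ with algebraic coefficients, in which the coefficient of $L_r$ is nonzero. This is impossible.

Let $s$ be irrational, and put $F=\Q(L_1,\dots,L_r)$. The polynomial $P_1-L_rP$ does not involve $Z_r$, and its constant term is $-nL_r\ne0$. Also $P(y)=0$ expresses $y_r$ in terms of $y_1,\dots,y_{r-1}$. So $F(y)$ has transcendence degree at most $r-2$ over $F$.

Let $V$ be the $\Q$-span of the $L_m$, and let $d=\dim(V\cap sV)$. Applying (S) to a basis of $V+sV$ chosen among the $L_m$ and $sL_m$, we get
$$\operatorname{trdeg}_\Q F(s,y)\ge2r-d.$$
If $d=0$, this contradicts the upper bound $r+1+(r-2)$. If $d>0$, then $s$ is a quotient of two nonproportional rational linear forms in the $L_m$. By unique factorization in $\Q[L_1,\dots,L_r]$, the pair of forms is unique up to a common scalar, so $d=1$. But now $s\in F$, and the upper bound is $r+(r-2)<2r-1$. This is again a contradiction.
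\end{proof}

The two approaches give different information. Hypothesis (S) shows that the zeros never coincide, but this argument says nothing about their number, their location, or their field of definition. Those come from Theorems \ref{factor} and \ref{count}. On the other hand, the methods of Sections \ref{pfsec} and \ref{propsec} leave a thin set of $n$ undecided, and we have no proof of Conjecture \ref{conj} for all $n$ that avoids (S). We also do not know whether the number of zeros of $T_n$ in $\Z_2$ differs from $2[(n-1)/4]$ by a bounded amount.

\end{document}
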